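\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cosmology with variable parameters and the phantom crossing of the fitted equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A variable cosmological term $\Lambda$, possibly accompanied by a variable $G$, can imitate a dark energy (DE) whose equation of state (EOS) crosses $w=-1$. The known argument leaves the matter density undetermined, and it does not apply to the parametrized EOS that observers report. Here we prove a crossing theorem for the fitted EOS itself. Suppose that $\Lambda$ is strictly monotonic and that $|d\Lambda/d\ln a|$ falls at least as fast as $a^{-2}$. Then every least-squares $(w_0,w_a)$ fit to the predicted Hubble diagram which keeps $w<-1/3$ into the remote past crosses $w=-1$. This holds for any amplitude of the running, any four or more redshifts and any independent errors. It also holds with a prior of any strength on a matter density calibrated at a sufficiently early epoch. The direction of the crossing is opposite to the one obtained by exact matching of the expansion histories. For a growing vacuum whose running falls at least as $a^{-3}$, as in the renormalization group models, the crossing redshift exceeds $-7/16$, and this constant is optimal.
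\end{abstract}

\section{Introduction}

Most of what is known about the DE comes from fitting a simple EOS to cosmological distances. The usual choice is the Chevallier--Polarski--Linder (CPL) form $w=w_0+w_a(1-a)$ \cite{CPL}. With it, the DESI baryon acoustic oscillation (BAO) data, combined with supernovae and the cosmic microwave background (CMB), favor a passage from $w<-1$ to $w>-1$ near $z\simeq0.4$ \cite{DESI}. A minimally coupled canonical scalar field cannot behave in this way. That the crossing falls inside the observed range has also been noted as a coincidence in need of explanation \cite{CL}.

Sol\`a and \v{S}tefan\v{c}i\'c proposed a general mechanism for such a crossing twenty years ago \cite{SS,SS2}. They rewrote a cosmology with a variable cosmological constant (CC) and a variable $G$ as one with conserved matter and conserved DE. They then argued that the resulting effective EOS always reaches $-1$ near the present time. Basilakos and Sol\`a \cite{BS} developed this analysis, and related effects arise in coupled quintessence \cite{DCK,SA}. In the argument of \cite{SS,BS} the crossing is controlled by a mismatch $\Delta\Omega_M$ between the matter densities of the two descriptions, which is attributed to the fit but is not computed. Recent running vacuum models obtain the DESI crossing by reversing the running or by adding a second DE component \cite{flip,LX}.

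It is also known that a fit can display a crossing which the underlying model lacks. Linder \cite{mirage} showed that models which reproduce the $\Lambda$CDM distance to last scattering have $w\simeq-1$ at $z\simeq0.4$. Particular scalar field and dark matter models have been compared numerically with the $(w_0,w_a)$ description \cite{maps,ChenLoeb}, and the fitted values are found to depend on the survey. We know of no result that guarantees a fitted crossing for a whole class of models and surveys.

In this paper we prove such a result. We let the fit determine the matter density together with the EOS, and we extract the consequences of the normal equations without solving them and without expanding in the running. This gives the existence, the direction and sharp bounds on the position of the fitted crossing. Along the way we show that the assertion of \cite{SS} needs an additional hypothesis, and we supply one. Our tools are classical: the oscillation of least-squares residuals in a Chebyshev system \cite{KS}, and the decomposition of a vector into elementary vectors \cite{Rock}.

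\section{Variable CC picture versus fitted dark energy picture}

We consider a flat universe with pressureless matter. We put $u=\ln(1+z)$ and $x=e^{3u}$, and primes denote $d/du$. In the \emph{variable CC picture} we define $M=8\pi G\rho/(3x)$ and $L=\Lambda/3=8\pi G\rho_\Lambda/3$. The Friedmann equation and the Bianchi identity \cite{SS} become
\begin{equation}\label{CC}
H^2=Mx+L,\qquad (H^2)'=3Mx,\qquad L'=-xM' .
\end{equation}
These hold whether the running is balanced by the matter density, by $G$ or by both. We take $H$ positive and of class $C^3$.

In the \emph{DE picture} one chooses a constant $\tilde M=H_0^2\tilde\Omega_M^0$ and ascribes the remainder $X=H^2-\tilde Mx$ to the DE. Then
\begin{equation}\label{eff}
X'=3(1+w_{\rm eff})X=3x\,(M-\tilde M).
\end{equation}
Thus $w_{\rm eff}$ crosses $-1$ where $M-\tilde M$ changes sign, provided $\Lambda\neq0$ there, since $X=L$ at such a point. In \cite{SS} the existence of this point is inferred from the continuity of $M$ and the smallness of $\Delta\Omega_M=(M(0)-\tilde M)/H_0^2$. These conditions are not sufficient. For a constant $w\in(-1,0)$ and $X_0>0$, the functions
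\begin{equation}\label{counter}
M=\tilde M+(1+w)X_0\,x^{w},\qquad L=-wX_0\,x^{1+w}
\end{equation}
solve (\ref{CC}). Both are positive and monotonic, and $\Delta\Omega_M\to0$ as $w\to-1$. Nevertheless $w_{\rm eff}=w$ at all times. One must therefore specify how $\tilde M$ is obtained.

In the \emph{fitted DE picture} the observer assumes
\begin{equation}\label{fit}
H_f^2=\tilde Mx+R,\qquad R'=3(1+w)R,\qquad w=w_0+w_1\phi(u).
\end{equation}
The parameters are $\tilde M>0$, $R(0)>0$, $w_0$ and $w_1$. The function $\phi$ is fixed and smooth, with $\phi'>0$. The CPL form has $\phi=1-e^{-u}$ and $w_1=w_a$. We abbreviate
\begin{equation}
y=1+w,\qquad s=-w,\qquad v=w'=w_1\phi',\qquad k=\phi''/\phi' ,
\end{equation}
so that $v'=kv$, and $k=-1$ for CPL.

A \emph{survey} consists of redshifts $0<z_1<\dots<z_N$, weights $W_i>0$ and an integer $0\le J\le N$. The first $J$ data are distances and the others are expansion rates:
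\begin{equation}
O_i[H]=-\ln\int_0^{z_i}\frac{dz}{H}\quad(i\le J),\qquad O_i[H]=\ln H(z_i)\quad(i>J).
\end{equation}
A Hubble diagram has $J=N$. We call $[0,U]$, with $U=u_N$, the window. A \emph{fit} is any stationary point of
\begin{equation}\label{chi}
\chi^2=\sum_{i=1}^NW_i\,\delta_i^2+\kappa\,(\tilde M-M_p)^2,\qquad \delta_i=O_i[H]-O_i[H_f].
\end{equation}
Up to a constant, this is the expected $\chi^2$ for independent unbiased errors. The last term is a prior on the matter density, centered at $M_p$, with $0\le\kappa\le\infty$. The value $\kappa=\infty$ means that $\tilde M$ is fixed to $M_p$.

For $\kappa=0$ an unknown common offset of the $O_i$ is absorbed by rescaling $\tilde M$ and $R$, so uncalibrated supernovae are included. A known, separately conserved radiation term may also be added to both $H^2$ and $H_f^2$. It cancels in their difference and changes only the positive weight $\omega$ in Lemma 1 below.

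\section{Matching of pictures by least squares}

Exact matching of the pictures would require the residual $r=H^2-H_f^2=X-R$ to vanish. We now show that a fit forces $r$ to oscillate.

We say that a function or a vector has the \emph{pattern} $(-+-)$ if it is $\le0$, $\ge0$, $\le0$ at three increasing arguments, and similarly for other alternating sequences. The pattern is strict if the inequalities are strict. By the mean value theorem, if a function has a pattern, then its derivative has the pattern obtained by deleting the first sign, at points lying strictly between the original ones.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $h$ and $\omega>0$ be continuous. Let $b_i$ be a positive multiple of $\int_0^{u_i}h\omega\,du$ for $i\le J$, and of $h(u_i)$ for $i>J$. If $b$ has a pattern at $i_1<\dots<i_l$, then $h$ has the same pattern at points $p_1<\dots<p_l$ with $p_j\le u_{i_j}$. Strictness is preserved, and if all the $b_{i_j}$ vanish then so do all the $h(p_j)$.}

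\medskip\noindent\emph{Proof.} For $i_j>J$ take $p_j=u_{i_j}$. For $i_j\le J$, subtraction of consecutive integrals shows that the integral over $(u_{i_{j-1}},u_{i_j})$ has the $j$th sign, where $u_{i_0}=0$. The mean value theorem gives $p_j$ in this interval. $\square$

\medskip
The lemma applies to $b=\delta$ and $h=r$, with $\omega=e^u/[HH_f(H+H_f)]$. It also applies to the first variation $\ell_i(h)$ of $O_i[H_f]$ under $H_f^2\to H_f^2+h$, with $\omega=e^u/H_f^3$.

Let $d$ be the number of DE parameters. Thus $d=3$ for (\ref{fit}), and $d=1$ for a $\Lambda$CDM fit, in which $R$ is constant. For $d=3$ we require that, throughout the window,
\begin{equation}\label{reg1}
s>0,\qquad v<s^2-ks/3 .
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{Let $N\ge d+1$ and $\epsilon=\pm1$. For every such fit, at least one of the following holds:}
\begin{itemize}
\item[(I)] \emph{$\epsilon r$ has a pattern of length $d+1$ ending in $+$;}
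\item[(II)] \emph{$\epsilon r$ has a pattern of length $d+1$ ending in $-$, and moreover $\kappa>0$ and $\epsilon(M_p-\tilde M)\ge0$.}
\end{itemize}
\emph{The first $d$ points of the pattern do not exceed $u_{N-1}$. If $\delta\ne0$ the pattern is strict, and if also $\kappa<\infty$ the last inequality in (II) is strict.}

\medskip\noindent\emph{Proof.} Let $V$ be the $d$-dimensional space of variations of $R$. For $d=1$ it consists of the constants. For $d=3$ it is spanned by $R$, $uR$ and $\Phi R$, where $\Phi'=\phi$.

\emph{Step 1.} Suppose that $h=\gamma x+h_0$, with $h_0\in V$, has a pattern of length $d+1$ ending in $+$. We claim that either $\gamma>0$, or $\gamma=0$ and $h_0=0$. This is clear for $d=1$. For $d=3$ define ${\cal D}f=(f''/\phi')'$. This operator annihilates $h_0/R$. The function $S=x/R$ obeys $S'=3sS$, so that
\begin{equation}
{\cal D}S=\frac{S'''-kS''}{\phi'}=\frac{27\,sS}{\phi'}\left(s^2-\frac{ks}{3}-v\right)>0 .
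\end{equation}
Three applications of the mean value theorem give a point where ${\cal D}(h/R)=\gamma\,{\cal D}S\ge0$. Hence $\gamma\ge0$. If $\gamma=0$, then $(h/R)''/\phi'$ is a constant with the pattern $(-+)$, so it vanishes. The same reasoning applies in turn to $(h/R)'$ and to $h/R$. This proves the claim. Together with Lemma 1, applied to $h$ and $-h$, it shows that the map from $(\gamma,h_0)$ to any $d+1$ of the numbers $\ell_i(h)$ is injective, and hence bijective.

\emph{Step 2.} Let ${\cal N}$ be the space of vectors in $\mathbb R^N$ orthogonal to $\ell(V)$. Take a nonzero $e\in{\cal N}$ supported within the indices $i_1<\dots<i_{d+1}$. Let $h_j$ be the function of Step 1 for which $\ell_{i_j}(h_j)=1$ and the other $d$ of these numbers vanish. By Lemma 1 and Step 1 its coefficient $\gamma_j$ is nonzero and has the sign $(-1)^{d+1-j}$. Moreover
\begin{equation}
e_{i_j}=e\cdot\ell(h_j)=\gamma_j\;e\cdot\ell(x).
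\end{equation}
Therefore $e$ has exactly $d+1$ nonzero entries, they alternate in sign, and the last has the sign of $e\cdot\ell(x)$.

\emph{Step 3.} Say that $e$ conforms to $b$ if $e_ib_i>0$ whenever $e_i\neq0$. Every nonzero $b\in{\cal N}$ is a sum of vectors as in Step 2 that conform to $b$. To see this, choose a nonzero conforming $e\in{\cal N}$ of smallest support. If it had more than $d+1$ nonzero entries, ${\cal N}$ would contain an independent vector supported within them. Adding a multiple of that vector until an entry first vanishes would reduce the support, which is impossible. Now subtract from $b$ the largest multiple of $e$ that leaves a conforming remainder. The support shrinks, and we iterate.

\emph{Step 4.} With $b_i=W_i\delta_i$, the normal equations of (\ref{chi}) are
\begin{equation}\label{normal}
b\in{\cal N},\qquad b\cdot\ell(x)=\kappa(\tilde M-M_p).
\end{equation}
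For $\kappa=\infty$ the second is replaced by $\tilde M=M_p$. If $b=0$, Lemma 1 gives (I). Otherwise decompose $b$ as in Step 3. If some summand ends with the sign $\epsilon$, Lemma 1 gives (I) strictly. If none does, we obtain the strict pattern of (II), and Step 2 gives $\epsilon\,b\cdot\ell(x)<0$. The rest of (II) follows from (\ref{normal}). In all cases $p_d\le u_{i_d}\le u_{N-1}$. $\square$

\medskip
A first consequence is a corrected form of the assertion of \cite{SS}, in which the crossing always lies in the past.

\medskip\noindent\textbf{Proposition.} \emph{Suppose that $\Lambda$ is not constant on any interval. Let $\tilde M$ come from a $\Lambda$CDM fit with $N\ge2$ and $\kappa=0$. Then $M-\tilde M$ changes sign in $0<z<z_N$. If instead $0<\kappa<\infty$ and $M_p=M(u_p)$ with $u_p\geq0$, it changes sign in $0<z<\max(z_N,z_p)$.}

\medskip\noindent\emph{Proof.} Here $r'=3x(M-\tilde M)$. If $\delta\ne0$, then for each $\epsilon$ either alternative of Lemma 2 gives a point where $\epsilon(M-\tilde M)>0$. If $\delta=0$, then $r$ has two zeros and is not constant between them, so $r'$ takes both signs. $\square$

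\section{Quintessence and phantom behavior of the fitted equation of state}

We now turn to the EOS (\ref{fit}). We consider models in which $\Lambda$ is monotonic and its running dies out at least as fast as $a^{-n}$. That is, for some $n>0$ and throughout the window,
\begin{equation}\label{A}
\epsilon\Lambda'>0,\qquad \Lambda''/\Lambda'\ge n .
\end{equation}
The vacuum decays with the expansion for $\epsilon=+1$ and grows for $\epsilon=-1$. Neither the size of $\Lambda'$ nor the sign of $\Lambda$ is restricted.

If $\kappa>0$ we also need the prior to refer to an earlier epoch than the survey. Precisely, we assume that for some $m$ with $0<m\le n$ and $m<3$,
\begin{equation}\label{B}
(3-m)\,\epsilon\,[M(U)-M_p]\ge|M'(U)| .
\end{equation}
Suppose for instance that $M_p=M(U+\Delta)$ and that (\ref{A}) holds up to $U+\Delta$. Then $|M'|e^{(3-n)u}$ is nondecreasing, and (\ref{B}) follows from
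\begin{equation}\label{Delta}
(3-m)\int_0^\Delta e^{(n-3)t}\,dt\ge1 .
\end{equation}
For $n=3$, a single e-fold suffices for $m=2$. If $\kappa=0$ we drop (\ref{B}) and put $m=n$.

We call a fit \emph{regular} if, throughout the window, it satisfies (\ref{reg1}) and
\begin{equation}\label{reg2}
6y<3-k,\qquad 3y<m .
\end{equation}
For CPL with $m\ge2$, every fit with
\begin{equation}\label{regCPL}
w_0<-1/3,\qquad w_0+w_a<-1/3
\end{equation}
is regular. Indeed, in that case $y<2/3$ and $v=s+w_0+w_a<s-1/3<s^2+s/3$.

Regular fits exist whenever $k<3$ and the running is weak. For a $\Lambda$CDM history with $\Lambda>0$ and $M_p=M>0$, the exact fit is regular, and its Hessian is positive definite by Step 1 of Lemma 2. The implicit function theorem continues it to a regular local minimum for nearby $H$ and $M_p$. The following theorem applies to all regular fits, whether or not they are close to $\Lambda$CDM.

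\medskip\noindent\textbf{Theorem.} \emph{Let $N\ge4$. Assume (\ref{A}), and also (\ref{B}) if $\kappa>0$. Every regular fit has the following properties.}
\begin{itemize}
\item[(a)] \emph{$\epsilon w_1>0$ and $\epsilon\,[1+w(z_{N-1})]>0$.}
\item[(b)] \emph{There is a point $u_c\in(0,U)$, with $u_c>u_1$ if $J=0$, at which $0<y/v\le T$. Here $T=T_1$ for $\kappa=0$, $T=T_2$ for $\kappa=\infty$, and $T=\max(T_1,T_2)$ otherwise, with}
\begin{equation}\label{T}
T_1=\frac{n+3-k-9y}{3s\,(n-3y)},\qquad T_2=\frac1{m-3y}.
\end{equation}
\item[(c)] \emph{There is a point of the window at which $y/v>1/(3s)$.}
\end{itemize}

\noindent\emph{Proof.} We shall use the following comparison. Suppose that $f'>0$, that $f''\ge\mu f'$, and that $f-g$ has the pattern $(-+-)$. Then at some point between the outer points of the pattern,
\begin{equation}\label{comp}
g'>0,\qquad g''\ge\mu g' .
\end{equation}
Indeed, $Q=g'/f'$ satisfies $Q(q_1)\le1\le Q(q_2)$ for some $q_1<q_2$. Let $q$ be the smallest point of $[q_1,q_2]$ such that $Q\ge1/2$ on $[q,q_2]$. Then $q<q_2$ and $Q(q)\le1$. Hence there is a point of $(q,q_2)$ with $Q>0$ and $Q'\ge0$. There $g''=Q'f'+Qf''\ge\mu g'$, which proves (\ref{comp}).

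Next we write the fitted history in the variable CC picture. Applying (\ref{CC}) to $H_f$ gives
\begin{equation}\label{Lf}
M_f=\tilde M+yR/x,\qquad L_f=sR,\qquad L_f'=-xM_f'=R\,(3sy-v).
\end{equation}
One more differentiation yields
\begin{equation}\label{key}
L_f''-nL_f'=R\,\big[(3-k-6y)\,v-(n-3y)(3sy-v)\big].
\end{equation}
The residual satisfies
\begin{equation}\label{res}
r'=3x\,(M-M_f),\qquad (r/x)'=-3(L-L_f)/x .
\end{equation}
By (\ref{CC}) and (\ref{A}), $\epsilon M$ is strictly decreasing. We treat the two alternatives of Lemma 2 in turn.

\emph{Case (I).} The function $\epsilon r$ has the pattern $(-+-+)$. By (\ref{res}), $\epsilon(L-L_f)$ has the pattern $(-+-)$. Apply (\ref{comp}) with $f=\epsilon L$, $g=\epsilon L_f$ and $\mu=n$. By (\ref{Lf}) and (\ref{key}) there is a point $u_c$ where
\begin{equation}
P\equiv\epsilon(3sy-v)>0,\qquad (3-k-6y)\,\epsilon v\ge(n-3y)\,P .
\end{equation}
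Regularity gives $\epsilon v>0$, and so $\epsilon w_1>0$. Since $3sy/v=1+P/(\epsilon v)$, we also obtain $1/(3s)<y/v\le T_1$ at $u_c$.

To finish (a), note that $\epsilon r'$ has the pattern $(+-+)$ at points $q_1<q_2<q_3$ with $q_2<u_{N-1}$. By (\ref{res}),
\begin{equation}\label{chain}
\epsilon M_f(q_2)\ge\epsilon M(q_2)>\epsilon M(q_3)\ge\epsilon M_f(q_3).
\end{equation}
Suppose that $\epsilon y(q_2)\le0$. Then (\ref{Lf}) and (\ref{chain}) give $\epsilon y(q_3)<0$. As $\epsilon y$ is increasing, it is negative on $[q_2,q_3]$. On this interval $\epsilon M_f'=\epsilon(v-3sy)R/x>0$, which contradicts (\ref{chain}). Hence $\epsilon y(u_{N-1})>\epsilon y(q_2)>0$.

\emph{Case (II).} Now $\kappa>0$ and $\epsilon(M_p-\tilde M)\ge0$, and $\epsilon r$ has the pattern $(+-+-)$. Define
\begin{equation}
K=(3-m)\,\epsilon(M-M_p)+\epsilon M' .
\end{equation}
Then $K'=-\epsilon(L''-mL')/x\le0$ by (\ref{A}), and $K(U)\ge0$ by (\ref{B}). Thus $K\ge0$ in the window, and in particular $\epsilon(M-\tilde M)\geq\epsilon(M-M_p)>0$. From (\ref{eff}),
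\begin{equation}
\epsilon X'>0,\qquad \epsilon(X''-mX')\ge3xK\ge0 .
\end{equation}
Apply (\ref{comp}) to the last three points of the pattern, with $f=\epsilon X$, $g=\epsilon R$ and $\mu=m$. Since $R'=3yR$ and $R''=3(v+3y^2)R$, there is a point $u_c$ where
\begin{equation}\label{caseII}
\epsilon y>0,\qquad \epsilon v\ge(m-3y)\,\epsilon y .
\end{equation}
Hence $\epsilon w_1>0$, and $0<y/v\le T_2$ at $u_c$.

The function $\epsilon r'$ has the pattern $(-+)$ at points $q_1<q_2<u_{N-1}$, so that
\begin{equation}
\epsilon M_f(q_1)\ge\epsilon M(q_1)>\epsilon M(q_2)\ge\epsilon M_f(q_2).
\end{equation}
Since $\epsilon M(q_1)>\epsilon\tilde M$, the first inequality gives $\epsilon y(q_1)>0$, which completes (a). The whole chain shows that $\epsilon M_f'<0$ somewhere. By (\ref{Lf}) this is (c).

For $\kappa=0$ only case (I) occurs. For $\kappa=\infty$ we have $\tilde M=M_p$, so the argument leading to (\ref{caseII}) also applies in case (I), to the first three points of the pattern. This gives the stated values of $T$. Finally, for $J=0$ the points of the pattern are data points, so $u_c>u_1$. $\square$

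\medskip
For CPL we have $v=w_aa$. The scale factor at which $w=-1$ is therefore $a_\times=a\,(1+y/v)$, where the right-hand side may be evaluated at any point. The theorem then locates the crossing.

\medskip\noindent\textbf{Corollary.} \emph{Let $N\geq4$. Assume (\ref{A}) with $n\ge2$, and also (\ref{B}) with $m=2$ if $\kappa>0$. Every CPL fit satisfying (\ref{regCPL}) crosses $w=-1$. As the universe expands, it passes from phantom to quintessence behavior if the vacuum grows, and from quintessence to phantom behavior if the vacuum decays. With $\bar s$ the maximum of $|w|$ in the window,}
\begin{equation}\label{upper}
1+z_\times<\min\left\{1+z_{N-1},\ \frac{3\bar s}{3\bar s+1}\,(1+z_N)\right\}.
\end{equation}
\emph{If $w\le-1/2$ in the window, then $z_\times>-2/3$. For a growing vacuum with $n\ge3$, without this extra condition,}
\begin{equation}\label{lower}
z_\times>-\frac7{16}.
\end{equation}

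\noindent\emph{Proof.} Existence, direction and (\ref{upper}) follow from (a) and (c). For the lower bounds we use (b) and $a_c<1$. Condition (\ref{A}) remains true when $n$ is lowered. With $n=m=2$ we have $T_1=1/s$ and $T_2=1/(3s-1)$. Both are at most $2$ for $s\ge1/2$, so $a_\times<3$. For $\epsilon=-1$ we have $s>1$ at $u_c$. With $n=3$ this gives
\begin{equation}
T_1=\frac{9s-2}{9s^2}=\frac79-\frac{(7s-2)(s-1)}{9s^2}<\frac79,\qquad T_2<\frac12 ,
\end{equation}
so $a_\times<16/9$. $\square$

\medskip
The effect is not special to CPL. Consider a regular fit with $\epsilon=-1$ and $n=3$, and with $m=2$ if there is a prior. For $\phi=\ln(1+z)$ we have $k=0$ and $T_1=(9s-3)/(9s^2)<2/3$. The crossing occurs at $u_\times=u_c-y/v$, so $1+z_\times>e^{-2/3}$. For $\phi=z$ we have $k=1$ and $T_1=(9s-4)/(9s^2)<5/9$. The crossing occurs at $1+z_\times=(1+z_c)(1-y/v)>4/9$.

The direction of the fitted crossing matters for the interpretation of data. By (\ref{eff}), when $\Lambda>0$, a decaying vacuum can only make $w_{\rm eff}$ cross from phantom to quintessence behavior, and a growing vacuum can only do the reverse. This is the rule found in \cite{SS}. The fitted EOS crosses in the \emph{opposite} direction in both cases. Within our class of models, applying that rule to a reported crossing therefore gives the wrong sign of the running. For $\kappa=\infty$, moreover, $M-\tilde M$ never vanishes in the window, and yet the fitted EOS must cross.

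Condition (\ref{B}) fails if a distance is measured to the epoch of the prior itself, as happens for the CMB. For a growing vacuum it can be relaxed. It is enough to impose it at a point $U'\le U$ such that
\begin{equation}\label{cut}
L+(M-M_p)\,x\le0\qquad\text{on }[U',U].
\end{equation}
Indeed, (\ref{B}) was used only when $\tilde M\ge M_p$, and only up to a point at which $r\ge0$. At that point $L+(M-M_p)x\ge X\ge R>0$, so it lies below $U'$, and the proof is unchanged. In particular, let $M_p=M(U)$ and $n=3$. If $U>1$ and $\Lambda(U-1)\le0$, then (\ref{Delta}) and (\ref{cut}) show that the theorem holds with $U'=U-1$ and $m=2$.

\section{Fitted dark energy picture of the RG models}

We first take the renormalization group (RG) model with constant $G$ and $L=H_0^2\Omega_\Lambda^0+\nu(H^2-H_0^2)$ \cite{RG1}, which is the example treated in \cite{SS}. Equation (\ref{CC}) gives $L'=3\nu Mx$ and $M'=-3\nu M$. Hence, for $0\neq\nu<1$, condition (\ref{A}) holds with
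\begin{equation}
\epsilon={\rm sign}\,\nu,\qquad n=3(1-\nu).
\end{equation}

In the second RG model \cite{RG2} matter is conserved, and
\begin{equation}
L=g\,(c+\nu H^2),\qquad M=M(0)\,g,\qquad g\equiv\frac G{G_0}=\frac1{1+\nu\ln(H^2/H_0^2)},
\end{equation}
with $c=H_0^2(\Omega_\Lambda^0-\nu)>0$. We work where $g$ is finite and positive. Put $\Omega=Mx/H^2$, so that $0<\Omega<1-\nu g$. Then $g'=-3\nu g^2\Omega$, $\Omega'/\Omega=3-3\Omega+g'/g$ and $L'=3\nu M(0)xg^2\Omega$. It follows that
\begin{equation}
L''/L'=6-3\Omega\,(1+3\nu g).
\end{equation}
If $1+3\nu g\le0$ this is at least $6$. Otherwise it exceeds $6-3(1-\nu g)(1+3\nu g)\ge3-6\nu g$. For $\nu>0$ we have $g\le1$ in the past. Thus (\ref{A}) holds with $\epsilon={\rm sign}\,\nu$ and $n=3-6\max(\nu,0)$.

Both models have $n\ge5/2$ for every nonzero $\nu\le1/12$. By (\ref{Delta}), the corollary then applies without a prior, or with any prior calibrated at least two e-folds before the farthest datum. For $\nu<0$ both models obey (\ref{lower}).

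We can now show that the bounds are optimal. Let $L=L_0+\lambda e^{nu}$ with $L_0>0$ and $\lambda\neq0$, a family which includes the first RG model at small $\nu$. Take a regular CPL fit with $\kappa=0$. Then $r$ has at least four zeros. This follows from Lemma 1 if $\delta=0$. Otherwise Lemma 2 gives both strict patterns of length four, which is impossible with only three zeros.

By (\ref{res}) and Rolle's theorem, $L_f'=L'$ at two points, so $e^{-nu}L_f'$ takes the same value twice. At some intermediate point $u_c$ the left-hand side of (\ref{key}) therefore vanishes, and $y/v=T_1$ there exactly. Along the local minimum which tends to $\Lambda$CDM as $\lambda\to0$ we have $y\to0$. Hence
\begin{equation}\label{law}
\frac{1+z_\times}{1+z_c}=\frac1{1+T_1}\ \longrightarrow\ \frac{3n}{4(n+1)} .
\end{equation}
For $n=3$ the limit is $9/16$. The crossing thus survives as the running is switched off. Letting $z_N\to0$ afterwards shows that the constant in (\ref{lower}) cannot be improved.

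For $J=0$ the same argument works within $[u_1,u_N]$. Taking $z_1$ close to $z_N$ and $n$ large, we approach the factor $3/4$ which (\ref{upper}) gives for weak running. Finally, the strict inequality $3y<n$ required for $\kappa=0$ cannot be weakened. The model (\ref{counter}) has $n=3y$ and is fitted exactly with $w_a=0$.

For a definite survey the theorem can place the crossing in the past. Take expansion rates at the six redshifts of the DESI radial BAO measurements \cite{DESI}, for which $z_1=0.51$, $z_5=1.484$ and $z_6=2.33$. Fix the matter density to its value at $z_p=1090$, so that $\Delta>5$. Consider any growing vacuum with $n\ge3$ up to $z_p$. By (\ref{Delta}) we may take $m=2.8$, and part (b) gives $1+z_\times>1.51/(1+1/2.8)$. For all weights, every fit satisfying (\ref{regCPL}) therefore has
\begin{equation}\label{quadrant}
w_0>-1,\qquad w_0+w_a<-1,\qquad 0.11<z_\times<1.49 .
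\end{equation}
This is the sector of the $(w_0,w_a)$ plane favored by DESI, although $w_{\rm eff}$ does not equal $-1$ anywhere in the window.

A Hubble diagram may also be extended to last scattering, with $M_p$ taken at that epoch. Consider the first RG model with $\nu<0$, and add to $H^2$ a conserved radiation term $E\propto e^{4u}$. Then $L'=\nu(3Mx+4E)$ and $L''=\nu(9Mx+16E)-3\nu L'$, so (\ref{A}) holds with $n=3$. Let $\Omega_M^0=0.3$ and $\nu\le-10^{-7}$. If $L$ were positive at $z=400$, we would have $H^2>0.3\times401^3H_0^2>1.9\times10^7H_0^2$ there, and the running law would make $L$ negative. So $\Lambda\le0$ one e-fold after last scattering, and the corollary applies through (\ref{cut}).

\section{Conclusions}

We have proved that a monotonic cosmological term whose running dies out sufficiently fast is read by a CPL fit as a DE that crosses $w=-1$, for every fit in the range (\ref{regCPL}). The result holds for constant or variable $G$, and it requires neither weak running nor a small $\Delta\Omega_M$. The crossing lies below the second highest redshift of the survey. For the RG models with $\nu<0$ it lies above $z=-7/16$. In this class of models a fitted transition from phantom to quintessence behavior signals a growing vacuum, whereas the exact matching of \cite{SS} associates that transition with a decaying one.

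The theorem concerns the expected $\chi^2$ of the surveys defined in Section 2. It does not cover individual noise realizations, general correlated errors, interleaved distance and rate data, or a standard ruler whose length varies with the fitted parameters. It therefore does not describe the full DESI, supernova and CMB likelihood. Nor does it say whether a running compatible with other observations gives the measured size of $w_a$. It does show that the presence of a crossing in a fitted EOS is not by itself evidence that the vacuum has reversed its evolution, or that the DE has more than one component.

\end{document}
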